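\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}

\begin{document}

\title{On wormhole stability in $f(R,T)$ gravity: general equations of state,\\
varying Chaplygin gas and barotropic fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear radial stability of static wormholes is studied in $f(R,T)=R+2\lambda T$ gravity, General Relativity included. In the first part, the shape function, the redshift function and the local equations of state are left arbitrary. Suppose that $\rho+P_r$ has no zeros, that the squared radial sound speed is positive, and that the matter has power-law tails with bounded response coefficients (weaker asymptotic conditions suffice). It is proved that a smooth localized perturbation of the throat radius then grows without bound. The growth is exponential unless there is a localized static mode, in which case it is at least linear in time. In the second part, the problem is solved for zero-redshift wormholes with $\rho+P_r+2P_l=0$ and a radial equation of state of varying type. Exponential growth occurs precisely when the proper volume increases with the throat radius along the family of static solutions. Of the four varying Chaplygin gas and barotropic examples of Elizalde and Khurshudyan, two are ill posed, one has exactly one exponentially growing mode, and one drifts linearly. Finally, an exact wormhole with confined matter and no thin shell is constructed, all of whose smooth radial perturbations stay bounded. Its radial sound speed is any constant in $(0,1]$, and for $\lambda<-4\pi$ it obeys the null, weak, strong and dominant energy conditions everywhere.
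\end{abstract}

\maketitle

\section{Introduction}\label{sec:INT}

A static traversable wormhole in General Relativity~(GR) needs matter that violates the null energy condition~(NEC)~\cite{MT}. This has motivated many constructions in modified gravity, and in particular in the theory~\cite{Harko}
\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\left[\frac{f(R,T)}{16\pi}+L_m\right],\qquad f(R,T)=R+2\lambda T,
\end{equation}
where $T$ is the trace of the energy-momentum tensor. Elizalde and Khurshudyan~\cite{EK} obtained exact wormholes in this theory from four laws for the radial pressure,
\begin{equation}\label{eq:four}
P_r=-\frac{Bb^{u}}{\rho^{\alpha}},\qquad P_r=-\frac{BR^{m}}{\rho^{\alpha}},\qquad
P_r=\omega b^{v}\rho,\qquad P_r=\hat\omega r^{k}R^{\eta}\rho ,
\end{equation}
with $b$ the shape function. They left the stability of these models open. Rosa and Kull~\cite{RK} later found wormholes obeying all the energy conditions for sufficiently negative coupling. More recent $f(R,T)$ models have compact support~\cite{Ahmad} or rotate~\cite{Nashed}. In these works stability is either not established or is assessed from sound speeds.

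The time-dependent equations have been studied mainly in GR, one matter model at a time. Gonz\'alez, Guzm\'an and Sarbach~\cite{GGS} proved that wormholes with a massless ghost scalar have exactly one growing mode. Extensions to charged and self-interacting configurations can be found in~\cite{GGS2,BFZ,CPS}. Stable cases have been reported for a fluid whose sound speed vanishes at the throat~\cite{BLNS}, and for a scalar whose kinetic term changes sign~\cite{BI}. The no-go theorem of Horndeski gravity~\cite{EM} concerns ghost or gradient terms, and a ghost need not give a growing linear mode.

The work closest to ours is that of Yousaf \textit{et al.}~\cite{Yousaf}. They derived the radial master equation of an anisotropic fluid with $\delta P_r,\delta P_l\propto\delta\rho$, obtained the growth rate in the limit of small sound speed, and found a growing mode numerically in one family of backgrounds. Both they and Bronnikov and Ibadov~\cite{BI} point out the obstacle to a general treatment: the natural Sturm--Liouville norm diverges for every perturbation that changes the throat radius.

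Here we replace the divergent norm by its finite part, which has exactly one negative direction. Indefinite products of this kind were used by Grinevich and Novikov~\cite{GN} for Schr\"odinger operators with poles. A theorem of Pontryagin~\cite{Pontryagin} then gives a localized mode that moves the throat. If sound can escape to infinity, this mode cannot oscillate with constant amplitude. We thus obtain an instability theorem for arbitrary shape and redshift functions, arbitrary local equations of state and any positive sound speed, without reflection symmetry (Theorem~\ref{th:1}). We know of no earlier result of this generality, even in GR. We then obtain a necessary and sufficient condition for exponential growth in a class containing Eq.~(\ref{eq:four}) (Theorem~\ref{th:2}), and an exact stable model in which sound cannot escape (Theorem~\ref{th:3}).

Section~\ref{sec:FE} contains the field equations and the master equation. The three theorems are proved in Sects.~\ref{sec:GEN}, \ref{sec:VAR} and~\ref{sec:STA}, respectively. Section~\ref{sec:DIS} discusses their scope.

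\section{The wormhole metric and the perturbation equations}\label{sec:FE}

Take $T^i_j={\rm diag}(-\rho,P_r,P_l,P_l)$ in the rest frame and $L_m=-\rho$. The field equations are~\cite{EK}
\begin{equation}
G_{ij}=\kappa T_{ij}+\lambda S g_{ij},\qquad \kappa=8\pi+2\lambda\neq0,\qquad S=\rho+P_r+2P_l .
\end{equation}
Thus $G^i_j={\rm diag}(-\varepsilon,p,q,q)$, where
\begin{equation}\label{eq:eff}
\varepsilon=\kappa\rho-\lambda S,\qquad p=\kappa P_r+\lambda S,\qquad q=\kappa P_l+\lambda S,\qquad
h\equiv\varepsilon+p=\kappa(\rho+P_r).
\end{equation}
We use comoving coordinates, and extend the shape function to the dynamical case as twice the Misner--Sharp mass:
\begin{equation}\label{eq:metric}
ds^2=-N^2dt^2+a^2dx^2+r^2d\Omega^2,\qquad b=r\left(1+\frac{\dot r^2}{N^2}-\frac{r'^2}{a^2}\right).
\end{equation}
A dot and a prime denote $\partial_t$ and $\partial_x$, while $b_{,r}$ means $db/dr$. The field equations become~\cite{MS}
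\begin{align}
\dot r'&=\dot r\,\frac{N'}{N}+r'\,\frac{\dot a}{a},\label{eq:E1}\\
b'&=\varepsilon r^2r',\label{eq:E2}\\
\frac1N\,\partial_t\!\left(\frac{\dot r}{N}\right)&=\frac{r'N'}{a^2N}-\frac{b+pr^3}{2r^2},\label{eq:E3}\\
p'&=-h\,\frac{N'}{N}-2(p-q)\frac{r'}{r}.\label{eq:E4}
\end{align}
The angular equation follows from the Bianchi identity where $r'\ne0$. A smooth solution therefore satisfies all the equations at an isolated throat as well, by continuity. The same holds for the linearized system.

The background is smooth and static, with $a=1$, $N=e^{\Phi(x)}$ and a throat $r=r_0$, $r'=0$ at $x=0$. It obeys
\begin{equation}\label{eq:static}
p=-\frac{b}{r^3}+\frac{2r'\Phi'}{r},\qquad q=\frac{r''}{r}+\Phi''+\Phi'^2+\frac{r'\Phi'}{r},\qquad
h=-\frac{2N\zeta'}{r},\qquad \zeta\equiv\frac{r'}{N}.
\end{equation}
We assume that $\rho+P_r$ has no zeros. Since $r$ has a minimum at the throat, this means $h<0$ everywhere, for either sign of $\kappa$. Hence $\zeta'>0$, and $x=0$ is a simple zero of $\zeta$ and its only one.

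Now let $\xi=\delta r$, $\chi=\delta a$ and $\nu=\delta N/N$. By Eq.~(\ref{eq:E1}), the combination $\xi'-\Phi'\xi-r'\chi$ is independent of time. As usual in pulsation theory, we set it to zero. Equations~(\ref{eq:metric}) and~(\ref{eq:E2}), with the background Eq.~(\ref{eq:E4}), then give
\begin{equation}\label{eq:con}
\xi'-\Phi'\xi=r'\chi,\qquad \delta b=-pr^2\xi,\qquad
\delta\varepsilon=-h\left(\chi+c_0\frac{\xi}{r}\right),\qquad c_0=\frac{2(\varepsilon+q)}{h}.
\end{equation}

Two equations of state close the system. We allow any two smooth relations among $\rho,P_r,P_l,r,b,R$ and $x$ that determine $p$ and $q$ as smooth functions of $(\varepsilon,r,b,x)$. Note that $R=\varepsilon-p-2q$. By Eq.~(\ref{eq:con}), the linearized relations have the form
\begin{equation}\label{eq:resp}
\delta p=-h\left(c^2\chi+c_1\frac{\xi}{r}\right),\qquad
\delta q=-h\left(c_2\chi+c_3\frac{\xi}{r}\right),
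\end{equation}
where $c^2=\partial p/\partial\varepsilon$. We treat the response coefficients $c^2,c_1,c_2,c_3$ as arbitrary smooth functions of $x$. This also covers elastic media, a scalar field with a monotonic profile, and an added source-free radial Maxwell field.

The linearization of Eq.~(\ref{eq:E4}) is
\begin{equation}
h\nu'=-\delta p'-(\delta\varepsilon+\delta p)\Phi'-2(\delta p-\delta q)\frac{r'}{r}-2(p-q)\left(\frac{\xi}{r}\right)'.
\end{equation}
Using $2(p-q)=(2-c_0)h$ and $(\xi/r)'=r'\chi/r+(\Phi'-r'/r)\xi/r$, we get
\begin{equation}\label{eq:nu}
\nu'=c^2\chi'+A_1\chi+A_2\frac{\xi}{r},
\end{equation}
with
\begin{align}
A_1&=\frac{(hc^2)'}{h}+(1+c^2)\Phi'+(2c^2+\Lambda)\frac{r'}{r},\qquad \Lambda=c_0+c_1-2c_2-2,\\
A_2&=\frac{(hc_1)'}{h}+2(c_0+c_1-1)\Phi'+(c_1-c_0-2c_3+2)\frac{r'}{r}.\label{eq:A2}
\end{align}
The linearization of Eq.~(\ref{eq:E3}) is
\begin{equation}\label{eq:acc}
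\frac{\ddot\xi}{N^2}=r'\nu'+\Phi'(\Phi'\xi-r'\chi)+\frac{b\,\xi}{r^3}-\frac r2\,\delta p .
\end{equation}
Put $\xi=Ny$, so that the first of Eqs.~(\ref{eq:con}) reads $y'=\zeta\chi$. Insert Eqs.~(\ref{eq:resp}) and~(\ref{eq:nu}) in Eq.~(\ref{eq:acc}), and use $rh/2=r'\Phi'-r''$. The result is
\begin{equation}
\frac{\ddot y+Vy}{N^2}=c^2r'^2\left(\frac{y'}{r'^2}\right)'+\left[A_1+(2c^2-1)\Phi'\right]y',
\end{equation}
where
\begin{equation}\label{eq:V}
V=-N^2\left[\frac{r'A_2}{r}+\Phi'^2+\frac{b}{r^3}+\frac{hc_1}{2}\right].
\end{equation}
So $c$ is the radial sound speed. Where $c^2<0$ the equation is elliptic, and the initial value problem is ill posed. For $c^2>0$ we obtain the master equation
\begin{equation}\label{eq:master}
w\ddot y=(N^2c^2wy')'-Vwy,\qquad w=\frac{\Theta\zeta'}{\zeta^2},\qquad
\Theta=r\exp\int_0^x\frac{\Lambda r'}{c^2r}\,dx .
\end{equation}
Conversely, a solution with smooth $y$ and $\chi=y'/\zeta$ defines a smooth solution of all the linearized equations, through Eqs.~(\ref{eq:con}), (\ref{eq:resp}) and~(\ref{eq:nu}). The value $\xi(t,0)$ is gauge invariant, because the background gradient of $r$ vanishes at the throat.

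The weight $w$ has a double pole at $x=0$. We will control it by means of the identities
\begin{equation}\label{eq:key}
\Theta'(0)=0,\qquad V'(0)=0 .
\end{equation}
The first follows from $r'(0)=0$. For the second, differentiate Eq.~(\ref{eq:V}) and use $r'=b'=0$ and $r''/r=-h/2$ at the throat. All terms containing $c_1$ cancel, leaving
\begin{equation}
V'(0)=-2N^2\Phi'\left[\Phi''+\Phi'^2+\frac{b}{r^3}-\frac h2(c_0-1)\right]_{x=0}.
\end{equation}
By Eq.~(\ref{eq:static}), $h(c_0-1)/2=\varepsilon+q-h/2=b/r^3+\Phi''+\Phi'^2$ at $x=0$, so the bracket vanishes.

\section{Wormhole models with a general equation of state}\label{sec:GEN}

A \emph{mode} with eigenvalue $E\in\mathbb C$ is a nonzero function $y(x)$, with $y$ and $\chi$ smooth, which solves Eq.~(\ref{eq:master}) with $\ddot y$ replaced by $-Ey$. It is \emph{localized} if $\int w|y|^2dx$ converges at both ends $x\to\pm\infty$. Away from the throat, set $dz=dx/(Nc)$, $Z=(Ncw)^{1/2}$ and $\psi=Zy$. Then
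\begin{equation}\label{eq:schr}
-\psi_{,zz}+U\psi=E\psi,\qquad U=V+\frac{Z_{,zz}}{Z},\qquad w|y|^2dx=|\psi|^2dz .
\end{equation}
We call an end \emph{open} if $z$ is unbounded there and $U=U_1+U_2$, where $U_1$ and $U_{2,z}$ are integrable and $U_2\to0$. Sound of any frequency can escape through such an end. Indeed, Levinson's theorem (\cite{CL}, Chap.~3) gives, for $E\neq0$, a basis of solutions asymptotic to $\exp(\pm i\int\sqrt{E-U_2}\,dz)$. For $E>0$, no nonzero solution is therefore square integrable. For $E\notin[0,\infty)$, the square integrable solution decays exponentially in $z$.

The main example is that of \emph{power-law tails with bounded response}. By this we mean that $|r'|\to1$, that $N$ and $c$ have finite positive limits, and that
\begin{equation}
r',\quad x\Phi',\quad xh'/h,\quad c^2,\quad c_0,\quad c_1,\quad c_2,\quad c_3
\end{equation}
are bounded at large $|x|$, together with their first two derivatives with respect to $\ln|x|$. Equations~(\ref{eq:A2}), (\ref{eq:V}) and~(\ref{eq:schr}) then give $V,U=O(x^{-2})$. Hence $V$ is bounded and both ends are open.

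\begin{theorem}\label{th:1}
Consider a static wormhole on $-\infty<x<\infty$ with $h<0$, $c^2>0$ and $V$ bounded below. It has a localized mode with $y(0)\ne0$. If at least one end is open, the eigenvalue of this mode satisfies one of the following:
\begin{enumerate}
\item $E\notin[0,\infty)$, and the solution $e^{\sqrt{-E}\,t}y(x)$, with ${\rm Re}\sqrt{-E}>0$, grows exponentially;
\item $E=0$, and the solution $t\,y(x)$ grows linearly.
\end{enumerate}
In both cases the perturbation of the throat radius is unbounded in time.
\end{theorem}

\subsection{Proof of the theorem}

\emph{Step 1: the finite part.} Fix $\ell>0$, and $s>0$ such that $V+s\ge1$. The function $\Pi=N^2c^2\Theta\zeta'$ is smooth and positive. Let $\mathcal X$ be the space of complex functions $y=y(0)+\int_0^x\zeta\chi\,dx$ for which
\begin{equation}\label{eq:norm}
\|y\|^2=\int_{\mathbb R}\Pi|\chi|^2dx+\int_{|x|>\ell}(V+s)\,w|y|^2dx<\infty .
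\end{equation}
This norm controls the $H^1$ norm of $y$ on bounded intervals. Thus $\mathcal X$ is a Hilbert space, and the restriction $\mathcal X\to C[-\ell,\ell]$ is compact. Other choices of $\ell$ and $s$ give equivalent norms.

For a smooth function $g$ with $g'(0)=0$ and $|g|\le{\rm const}\,(V+s)$, define
\begin{equation}\label{eq:fp}
\langle y_1,y_2\rangle_g=\int_{|x|>\ell}gw\,\bar y_1y_2\,dx
+\int_{-\ell}^{\ell}\frac{(g\Theta\bar y_1y_2)'}{\zeta}\,dx
-\left[\frac{g\Theta\bar y_1y_2}{\zeta}\right]_{-\ell}^{\ell}.
\end{equation}
The middle integrand has no pole, because
\begin{equation}\label{eq:reg}
\frac{(g\Theta\bar y_1y_2)'}{\zeta}=\frac{(g\Theta)'}{\zeta}\,\bar y_1y_2+g\Theta\,(\bar\chi_1y_2+\bar y_1\chi_2)
\end{equation}
and $(g\Theta)'/\zeta$ is smooth by Eq.~(\ref{eq:key}). Since $w=-\Theta(1/\zeta)'$, integration by parts shows that Eq.~(\ref{eq:fp}) does not depend on $\ell$. It is the Hadamard finite part of $\int gw\bar y_1y_2\,dx$. By Eq.~(\ref{eq:key}), we may take $g=1$ and $g=V+s$. This gives two bounded Hermitian forms on $\mathcal X$,
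\begin{equation}
K(y_1,y_2)=\langle y_1,y_2\rangle_1,\qquad
Q_s(y_1,y_2)=\int_{\mathbb R}\Pi\bar\chi_1\chi_2\,dx+\langle y_1,y_2\rangle_{V+s}.
\end{equation}

\emph{Step 2: exactly one negative direction.} If $y(0)=0$, the Cauchy--Schwarz inequality gives $y=O(|x|^{3/2})$. Letting $\ell\to0$ then turns Eq.~(\ref{eq:fp}) into an ordinary integral. Therefore
\begin{equation}\label{eq:pos}
Q_s(y,y)>0\qquad\text{if } y(0)=0 \text{ and } y\not\equiv0 .
\end{equation}
On the other hand, let $y=1$ on $[-\ell,\ell]$, and take $g=1$ in Eq.~(\ref{eq:fp}). As $\ell\to0$, the middle term tends to zero and the boundary term tends to $-\infty$. Fix $\ell$ so that their sum is negative. By letting $y$ fall to zero in a thin enough layer outside $[-\ell,\ell]$, we make the first term as small as we wish. This gives a compactly supported $y$ with $K(y,y)<0$.

Since $dQ_s/ds=K$, we have $Q_s(y,y)<0$ for this $y$ when $s$ is large. Fix such an $s$. By Eq.~(\ref{eq:pos}), the maximal dimension of a subspace on which $Q_s$ is negative definite is exactly one.

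\emph{Step 3: an eigenvector.} Represent $Q_s$ and $K$ by bounded self-adjoint operators $\mathsf Q$ and $\mathsf K$ in the scalar product~(\ref{eq:norm}). The form $Q_s$ differs from this product by the last two terms of Eq.~(\ref{eq:fp}). By Eq.~(\ref{eq:reg}), each contribution to them contains an undifferentiated $y_1$ or $y_2$ restricted to $[-\ell,\ell]$. Hence $\mathsf Q-1$ is compact.

If $\mathsf Q$ has a kernel, choose $y\neq0$ in it and put $E=-s$.

Otherwise $\mathsf Q$ has a bounded inverse, and we use Pontryagin's theorem~\cite{Pontryagin,Bognar}: \emph{if a Hermitian form on a complex Hilbert space is represented by a bounded and boundedly invertible operator whose negative spectral subspace has finite dimension $n$, then every bounded operator symmetric for this form has an $n$-dimensional invariant subspace on which the form is nonpositive.} Here $n=1$. The operator $\mathsf T=\mathsf Q^{-1}\mathsf K$ is symmetric for $Q_s$, because $Q_s(y_1,\mathsf Ty_2)=K(y_1,y_2)$. So there is $y\ne0$ with $\mathsf Ty=\tau y$ and $Q_s(y,y)\le0$. If $\tau$ were zero, $K(\phi,y)$ would vanish for all test functions $\phi$ supported away from the throat, forcing $y=0$. We may thus put $E=1/\tau-s$.

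In both cases $Q_s(y,y)\le0$, so $y(0)\ne0$ by Eq.~(\ref{eq:pos}). In both cases, also,
\begin{equation}\label{eq:weak}
\int_{\mathbb R}\Pi\bar\chi_\phi\chi\,dx+\langle\phi,y\rangle_{V-E}=0
\qquad\text{for all }\phi\in\mathcal X,\quad \phi'=\zeta\chi_\phi .
\end{equation}

\emph{Step 4: smoothness at the throat.} Let $g=V-E$, and let $\Psi$ be a primitive of $(g\Theta)'y/\zeta+g\Theta\chi$. For compactly supported $\phi$ we may take $\ell$ beyond the support. Using Eq.~(\ref{eq:reg}) and one integration by parts, Eq.~(\ref{eq:weak}) becomes
\begin{equation}
\int_{\mathbb R}\bar\chi_\phi\left(\Pi\chi+g\Theta y-\zeta\Psi\right)dx=0 .
\end{equation}
This holds for every smooth compactly supported $\chi_\phi$ with $\int\zeta\chi_\phi\,dx=0$. The bracket is therefore a constant multiple of $\zeta$, which we absorb in $\Psi$. We arrive at
\begin{equation}\label{eq:sys}
y'=\zeta\chi,\qquad \Psi'=\frac{(g\Theta)'}{\zeta}\,y+g\Theta\chi,\qquad \chi=\frac{\zeta\Psi-g\Theta y}{\Pi}.
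\end{equation}
This is a linear system for $(y,\Psi)$ with smooth coefficients on the whole line. Hence $y$ and $\chi$ are smooth. Differentiating $\Pi\chi/\zeta=\Psi-g\Theta y/\zeta$ gives $(N^2c^2wy')'=(V-E)wy$. Thus $y$ is a mode, and it is localized because $y\in\mathcal X$.

Finally, an open end excludes $E>0$, as noted after Eq.~(\ref{eq:schr}). This completes the proof.\hfill$\square$

\subsection{Models with power-law tails}

For power-law tails with bounded response, the alternative $E=0$ is exceptional. At each end there is at most one square integrable solution with $E=0$, up to a factor, and Eq.~(\ref{eq:sys}) continues it uniquely through the throat. A localized static mode $y$, which can be taken real, exists only if the Wronskian of these two solutions vanishes. Add to $c_3$ a bump $\epsilon\phi$, where $\phi\ge0$ has compact support in $x>0$. This leaves $w$ unchanged and adds $2\epsilon\phi N^2r'^2/r^2$ to $V$. The derivative of the Wronskian at $\epsilon=0$ is a nonzero multiple of $\int\phi N^2(r'/r)^2wy^2dx>0$. So the static mode disappears for all small $\epsilon\ne0$, and Theorem~\ref{th:1} gives exponential growth.

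The proof uses only the eigenvalues of $G^i_j$ and Eq.~(\ref{eq:resp}). It therefore applies to GR, to other choices of $L_m$ and to nonlinear functions of $T$ added to $R$, whenever the response has this form. In particular, a wormhole with $\rho+P_r>0$ everywhere has $h<0$, so obeying the energy conditions gives no protection. The smooth power-law solutions of~\cite{RK} are unstable for every bounded response with $c^2>0$. The backgrounds and responses of~\cite{Yousaf} are also covered, now for every positive sound speed. The stable models of~\cite{BLNS} and~\cite{BI} violate the hypotheses $c^2>0$ and $h<0$, respectively.

\section{Wormhole models with varying Chaplygin gas and varying barotropic fluid}\label{sec:VAR}

The static solutions of~\cite{EK} have $N=1$ and $S=0$. In this section we adopt $S=0$ as the lateral equation of state for the perturbed matter too. Then $\varepsilon=\kappa\rho$, $p=\kappa P_r$ and $R=2\varepsilon$. Any radial law $P_r=P_r(\rho,r,b,R)$ takes the form
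\begin{equation}\label{eq:F}
p=F(\varepsilon,r,b),\qquad \varepsilon+p+2q=0,\qquad c^2=F_{,\varepsilon}.
\end{equation}

\subsection{Model with arbitrary $P_r(\rho,r,b,R)$}

Consider a reflection-symmetric background with $N=1$, $h<0$, $c^2>0$ and $b/r\to0$. Then $r'^2=1-b/r$, and $r''=-rh/2$ is a smooth positive function of $r$. The shape function solves
\begin{equation}
-\frac{b}{r^3}=F\left(\frac{b_{,r}}{r^2},r,b\right),\qquad b(r_0)=r_0 .
\end{equation}
Since $F_{,\varepsilon}\neq0$, on any bounded range of $r$ it belongs to a smooth family labelled by $r_0$. The derivative $\Delta=\partial b/\partial r_0$ obeys
\begin{equation}\label{eq:Delta}
c^2r\Delta_{,r}+(1+r^3F_{,b})\Delta=0,\qquad \Delta(r_0)=1-b_{,r}(r_0)>0,
\end{equation}
so $\Delta>0$ everywhere. Define, with $x>0$ in the last expression,
\begin{equation}\label{eq:J}
\mu=\frac{1}{r\Delta},\qquad H=\frac{r\Delta}{r''},\qquad J(x)=-\frac{H}{r'}+\int_0^xH_{,r}\,dx .
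\end{equation}
Since $J'=1/(\mu r'^2)>0$, the function $J$ increases from $-\infty$ to a limit $I\in(-\infty,+\infty]$.

This limit has a geometric meaning. Let ${\rm Vol}=8\pi\int_0^xr^2dx$ be the proper volume between the two spheres of a given areal radius $r$. Then
\begin{equation}\label{eq:vol}
4\pi J=\left.\frac{\partial\,{\rm Vol}}{\partial r_0}\right|_r,\qquad
I=\frac1{4\pi}\lim_{r\to\infty}\left.\frac{\partial\,{\rm Vol}}{\partial r_0}\right|_r .
\end{equation}
To see this, note that both sides of the first equality have $r$-derivative $4\pi r\Delta/r'^3$. With $j=\partial r(x;r_0)/\partial r_0$, the right side is $8\pi(\int_0^x2rj\,dx-r^2j/r')$. After multiplication by the odd function $r'$, both sides thus extend to smooth even functions of $x$. This excludes an additive constant.

\begin{theorem}\label{th:2}
Under these assumptions the wormhole is linearly unstable. If $I>0$, it has a localized mode with real $E<0$. If $I\le0$, it has a localized solution whose throat radius changes linearly in time. If $c$ is bounded, the number of independent localized modes with $E\notin[0,\infty)$ is exactly one for $I>0$ and zero for $I\le0$.
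\end{theorem}

\emph{Proof.} Define $Y$ and $M$ by
\begin{equation}
\Delta\,Y=\delta b-b_{,r}\xi=2rr''\xi,\qquad M=\delta(b+pr^3).
\end{equation}
The quantity $b+pr^3$ vanishes on the background, so its variation may be computed at fixed $r$. At fixed $r$, the changes of $b$ and $\varepsilon$ are $\Delta\,Y$ and $(\Delta\,Y)_{,r}/r^2$. Thus
\begin{equation}
M=(1+r^3F_{,b})\Delta\,Y+c^2r(\Delta\,Y)_{,r}.
\end{equation}
Next, Eqs.~(\ref{eq:E2}), (\ref{eq:E4}) and~(\ref{eq:F}) give $(b+pr^3)'=-r^3hN'/N$, whence $M'=2r^2r''\nu'$. Equation~(\ref{eq:E3}) gives $\ddot\xi=r'\nu'-M/(2r^2)$. Using Eq.~(\ref{eq:Delta}) and eliminating $\nu'$, we find
\begin{equation}\label{eq:pair}
M=\frac{c^2Y'}{\mu r'},\qquad \ddot Y=\mu r'^2\left(\frac{M}{r'}\right)'=\mu\,(r'M'-r''M).
\end{equation}
Eliminating $M$ returns the master equation, with $w|y|^2\propto|Y|^2/(\mu r'^2)=J'|Y|^2$. If $I\le0$, then $J'$ is integrable at infinity, and the solution $Y=t$, $M=0$ is localized. This proves the claim for $I\le0$.

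Eliminating $Y$ instead is a Darboux transformation, of the kind used for the ghost scalar in~\cite{GGS}. It gives $\ddot M=-\mathcal LM$, with
\begin{equation}\label{eq:L}
\mathcal LM=-\frac{c^2}{\mu r'}\left[\mu r'^2\left(\frac{M}{r'}\right)'\right]'
=-\frac{c^2}{\mu}\left[(\mu M')'-(\mu r'')_{,r}M\right].
\end{equation}
This operator is regular at the throat and symmetric in $L^2(\mu c^{-2}dx)$. For $E\ne0$, Eq.~(\ref{eq:pair}) is a bijection between the modes $Y$ and the nonzero smooth solutions of $\mathcal LM=EM$. On compactly supported functions, the quadratic form of $\mathcal L$ equals
\begin{equation}\label{eq:form}
\int_{|x|>\ell}\mu r'^2\left|(M/r')'\right|^2dx+\int_{-\ell}^{\ell}\mu|M'|^2dx
\end{equation}
up to terms bounded by a constant times $\sup_{[-\ell,\ell]}|M|^2$. It is therefore bounded below, and we take the Friedrichs extension.

By the Sturm oscillation theorem~\cite{Weidmann}, the dimension of the negative spectral subspace in each parity sector equals the number of zeros, in $x>0$, of the solution of $\mathcal LM=0$ with that parity. The odd solution is $r'$, which has no such zero. The even solution is
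\begin{equation}
-r'J=H-r'\int_0^xH_{,r}\,dx ,
\end{equation}
which has one zero if $I>0$ and none otherwise. So for $I>0$ there is exactly one negative eigenvalue. Its eigenfunction lies in the form domain, so the first integral in Eq.~(\ref{eq:form}) is finite. That integral equals $E^2\int_{|x|>\ell}|Y|^2dx/(\mu r'^2)$, and the mode is localized.

It remains to exclude other modes when $c$ is bounded. Suppose that $-(c^2Wf')'=EWf$ on a half line, with $W>0$ and $\int W|f|^2dx<\infty$. Multiplying by $\phi^2\bar f$, with $\phi$ a cutoff function, gives
\begin{equation}
\int c^2W\phi^2|f'|^2dx\le\int\left(2|E|\phi^2+4c^2\phi'^2\right)W|f|^2dx .
\end{equation}
Hence $\int c^2W|f'|^2dx$ converges at infinity. Taking $f=Y$ and $W=1/(\mu r'^2)$, we see that every localized mode has $M\in L^2(\mu c^{-2}dx)$.

Now take $f=M/r'$ and $W=\mu r'^2/c^2$. If two independent solutions $f_1,f_2$ were square integrable, the constancy of $c^2W(f_1f_2'-f_1'f_2)$ and the Cauchy--Schwarz inequality would make $1/c$ integrable. This is impossible for bounded $c$. So $\mathcal L$ is in the limit point case at both ends, and every nonzero square integrable solution is an eigenfunction of its unique self-adjoint extension. Nonreal $E$ is thereby excluded, and the negative eigenvalues are those already counted.\hfill$\square$

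\subsection{Model with $P_r\propto r^kb^u\rho^{-\beta}$}

Because $R=2\kappa\rho$, the four laws~(\ref{eq:four}) are all of this form. In the order listed there, they have
\begin{equation}
(k,u,\beta)=(0,u,\alpha),\qquad(0,0,\alpha-m),\qquad(0,v,-1),\qquad(k,0,-1-\eta).
\end{equation}
Assume $\beta\ne0$, $\rho>0$ and $b>0$, and put
\begin{equation}
n=3+\frac{3+k}{\beta},\qquad \gamma=1+\frac{1-u}{\beta},\qquad \sigma=\frac{rb_{,r}}{b}.
\end{equation}
The static equation is $b^{\gamma-1}b_{,r}\propto r^{n-1}$. It follows that
\begin{equation}\label{eq:log}
r\sigma_{,r}=\sigma(n-\gamma\sigma),\qquad h=-\frac{(1-\sigma)b}{r^3},\qquad c^2=\frac{\beta}{\sigma},\qquad
\Delta\propto b^{1-\gamma},\qquad H\propto\frac{r^3}{(1-\sigma)b^{\gamma}} .
\end{equation}
By the first equation, $\sigma$ is monotonic and of fixed sign. Flaring out means $\sigma(r_0)<1$. If $\sigma$ ever reached $1$, then $b/r$ would be nondecreasing from there on and could not tend to zero. Every asymptotically flat member therefore has $h<0$ at all radii. In particular, for $\kappa>0$ the radial NEC is not recovered at large $r$, contrary to the reading of the plots in~\cite{EK}: $\rho+P_r$ tends to zero from below.

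Consequently, \emph{every such wormhole is ill posed if $\beta\sigma<0$, and is unstable by Theorem~\ref{th:2} if $\beta\sigma>0$}. The four examples with a specified throat in~\cite{EK} behave as follows.
\begin{enumerate}
\item The first has $\alpha=0.05$, $u=-4$ and $r_0\simeq1.5$. Then $n=63$, $\gamma=101$ and $b^\gamma=Cr^n+C_0$ with $C_0=9.09$, while $c^2\simeq0.08$. Here $H\propto r^3/[(1-n/\gamma)Cr^n+C_0]$. This decreases for $r\ge r_0$ provided $(n-3)(1-n/\gamma)Cr_0^n>3C_0$, which holds because $Cr_0^n=r_0^{101}-C_0$. By Eq.~(\ref{eq:J}), $J<0$ everywhere. There is no exponentially growing localized mode, but the throat drifts linearly. So the second alternative of Theorem~\ref{th:1} cannot be omitted.
\item The second ($\alpha=0.95$, $m=1.95$) and the third ($v=1$, $\omega=-0.95$) have $\beta=-1$ and $\sigma>0$. Both have $c^2<0$ and are ill posed.
\item The fourth has $k=-5$, $\eta=-2$ and $b=\sqrt{(1+r)/2}$. Then $c^2=2+2/r$ and $J'\sim{\rm const}\,r^{1/2}$, so $I=+\infty$. It has exactly one exponentially growing mode, and its sound speed is superluminal.
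\end{enumerate}

For a power law $b=r_0(r/r_0)^\sigma$, with $n=\gamma\sigma$ and $\beta\sigma>0$, the threshold is explicit. Put $\tau=b/r$ and $d=(n-3)/(1-\sigma)$. Up to a common positive factor, $H=\tau^d$ and
\begin{equation}
J=\tau^d-\frac{\tau^d}{\sqrt{1-\tau}}-1-d\int_\tau^1\tilde\tau^{\,d-1}\left[(1-\tilde\tau)^{-1/2}-1\right]d\tilde\tau .
\end{equation}
For $d>-1$, the beta integral and its analytic continuation give $I=-\sqrt\pi\,\Gamma(d+1)/\Gamma(d+\tfrac12)$. For $d\le-1$, $J'$ is not integrable at infinity and $I=+\infty$. Exponential growth thus occurs if and only if $d<-1/2$, that is,
\begin{equation}
2n<5+\sigma .
\end{equation}
As a check, the massless ghost scalar has $P_r=\rho$ and $S=0$, and its zero-mass wormhole has $\sigma=-1$ and $n=0$. Equation~(\ref{eq:L}) becomes $\mathcal L=-\partial_x^2-3r_0^2/r^4$, with one negative eigenvalue, in agreement with~\cite{GGS}.

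\section{A stable wormhole model with confined varying fluid}\label{sec:STA}

Theorem~\ref{th:1} suggests looking for stability where sound is trapped. In units $r_0=1$, take $N=1$ and
\begin{equation}\label{eq:ex}
r^2=1+2x^2\quad(|x|\le x_s),\qquad r=\sqrt2+|x|-x_s\quad(|x|\ge x_s),\qquad x_s=\frac1{\sqrt2}.
\end{equation}
Both exteriors are flat. Since $r$ and $r'$ are continuous at $\pm x_s$, there is no thin shell. In the interior, where $1\le r^2\le2$,
\begin{equation}
b_0=\frac2r-r,\qquad \varepsilon_0=-\frac{r^2+2}{r^4},\qquad p_0=\frac{r^2-2}{r^4},\qquad
q_0=\frac{2}{r^4},\qquad h=-\frac4{r^4}.
\end{equation}
The throat flares out, since $b_{0,r}(1)=-3$. Let $\lambda\ne-2\pi,-4\pi$, so that Eq.~(\ref{eq:eff}) is invertible, with $S=(\varepsilon+p+2q)/(8\pi+4\lambda)$. On the background $S=0$. For $\lambda<-4\pi$ we obtain
\begin{equation}
\rho=\frac{r^2+2}{|\kappa|r^4},\qquad P_r=\frac{2-r^2}{|\kappa|r^4},\qquad P_l=-\frac{2}{|\kappa|r^4}.
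\end{equation}
Thus $\rho>|P_r|$, $\rho>|P_l|$ and $\rho+P_r+2P_l=0$. The null, weak, strong and dominant energy conditions all hold.

Fix any constant $c\in(0,1]$, and take the varying equations of state
\begin{align}
p&=p_0(r)+c^2\left[\varepsilon-\varepsilon_0(r)\right]+\left(\frac{2c^2}{r^3}-\frac1{2r}\right)\left[b-b_0(r)\right],\label{eq:eos1}\\
q&=q_0(r)-\frac{r^2}{4}\left[\varepsilon-\varepsilon_0(r)\right]+\frac{1}{2r^3}\left[b-b_0(r)\right].\label{eq:eos2}
\end{align}
Through Eq.~(\ref{eq:eff}), these are affine relations among $\rho$, $P_r$ and $P_l$. Their coefficients depend on $r$ and $b$, as in Eq.~(\ref{eq:four}). The two surfaces are free. Matching to vacuum without a shell requires $p=0$ on them, and the exterior mass is then $b/2$~\cite{MS}.

\begin{theorem}\label{th:3}
Every smooth linear radial perturbation of the wormhole~(\ref{eq:ex}), with the equations of state~(\ref{eq:eos1}) and~(\ref{eq:eos2}), has $\xi$, $\chi$, $\nu'$, $\delta\rho$, $\delta P_r$ and $\delta P_l$ bounded for all time. The squared normal frequencies are
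\begin{equation}\label{eq:spec}
E_j=1+\tfrac12\pi^2c^2j^2,\qquad j=0,1,2,\dots
\end{equation}
\end{theorem}

\emph{Proof.} By Eq.~(\ref{eq:con}), $\delta(b-b_0)=4\xi/r^2$ and $\delta(\varepsilon-\varepsilon_0)=4\chi/r^4-8\xi/r^5$. Linearizing the equations of state gives Eq.~(\ref{eq:resp}), with
\begin{equation}
c_0=\frac{r^2}{2},\qquad c_1=2-r^2,\qquad c_2=-\frac{r^2}{4},\qquad c_3=\frac{r^2-3}{2}.
\end{equation}
Hence $\Lambda=0$, $w=rr''/r'^2=1/(2x^2)$ and $A_2=-(1+r^2/2)\,r'/r$. Since $r'^2=2(r^2-1)/r^2$, Eq.~(\ref{eq:V}) gives
\begin{equation}
V=\frac{(r^2+2)(r^2-1)+2-r^2}{r^4}=1 .
\end{equation}
At the surfaces $c_1=0$, so $\delta p=0$ means $\chi=0$. The problem is therefore
\begin{equation}\label{eq:exeq}
\ddot\xi+\xi=c^2x^2\left(\frac{\xi'}{x^2}\right)',\qquad \xi'(t,\pm x_s)=0 .
\end{equation}
The function $f=\xi'/x=2\chi/r$ is smooth, and the right side of Eq.~(\ref{eq:exeq}) equals $c^2(xf'-f)$. Differentiating with respect to $x$ yields
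\begin{equation}\label{eq:KG}
\ddot f+f=c^2f'',\qquad f(t,\pm x_s)=0 .
\end{equation}
Define $\varphi$ by $\varphi''=f$ and $\varphi(t,\pm x_s)=0$. It also solves Eq.~(\ref{eq:KG}). Because $(x\varphi'-\varphi)'=\xi'$, we can write
\begin{equation}
\xi=A(t)+x\varphi'-\varphi ,
\end{equation}
and Eq.~(\ref{eq:exeq}) reduces to $\ddot A+A=0$. This is the mode $j=0$. The expansion of $\varphi$ in $\sin[j\pi(x+x_s)/(2x_s)]$ gives the remaining values in Eq.~(\ref{eq:spec}).

For a smooth solution of Eq.~(\ref{eq:KG}), all even $x$-derivatives vanish at $\pm x_s$. The amplitudes in the expansion thus decrease faster than any power of $j$. So $\xi$ and $\chi$ are bounded together with all their derivatives. Equations~(\ref{eq:con}), (\ref{eq:resp}) and~(\ref{eq:nu}) bound the other quantities.

Finally, suppose that the time-independent function set to zero in Eq.~(\ref{eq:con}) is retained. The time derivative of the perturbation still satisfies Eq.~(\ref{eq:con}), and so has the expansion just found. All its frequencies are at least $1$, so its time integral is bounded too.\hfill$\square$

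Unlike the stable models of~\cite{BLNS,BI}, this wormhole has nonzero sound speed and nonzero $\rho+P_r$ throughout the matter. The theorem also holds at $\lambda=0$, where the matter violates the NEC.

\section{Discussion and conclusions}\label{sec:DIS}

We have shown that the radial instability known for particular wormholes is a general property. It holds whenever $\rho+P_r$ has no zeros, the squared sound speed is positive, the potential $V$ is bounded below and one end is open. Within this class it cannot be removed by adjusting $\lambda$, the redshift function or the equations of state. In particular, the energy conditions and $0<c\le1$ do not imply stability.

The result has a simple interpretation. Since $h<0$, sound waves and the motion of the throat carry kinetic energies of opposite signs. A throat that radiates sound can then increase its own amplitude, much as in the ergoregion instability~\cite{Friedman}. When the sound is confined, the two kinds of motion can oscillate at separate real frequencies, as they do in Eq.~(\ref{eq:spec}).

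For the varying Chaplygin gas and barotropic models of~\cite{EK}, with the lateral law $S=0$, the outcome is decided by the sign of $c^2$ and by the sign of the volume derivative~(\ref{eq:vol}). None of the asymptotically flat models classified in Sect.~\ref{sec:VAR} is stable, although the first Chaplygin example is unstable only in the weak sense of linear drift. A static solution does not fix the lateral law, and other choices are covered by Theorem~\ref{th:1} whenever its hypotheses hold.

All our results concern linear, spherically symmetric perturbations. We have not determined the nonlinear outcome of the drift, nor the behavior of the model of Sect.~\ref{sec:STA} under nonradial perturbations, which would require a constitutive law outside spherical symmetry. Its equations of state are phenomenological. Moreover, as in~\cite{RK}, its energy conditions rely on a negative effective coupling $\kappa$, and we make no claim that this range is observationally viable. These questions, and a general theory for wormholes in which $\rho+P_r$ changes sign, remain open.

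\end{document}
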